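\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Bt}{\mathbf t}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\cenv}{\mathrm C^*_{\mathrm{env}}}
\newcommand{\iso}{\mathrm{is}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Semicrossed products and corners of crossed products}
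\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Fuller and Kakariadis proved that the C*-envelope of the Nica-covariant semicrossed product of a C*-algebra by $\bZ^n_+$ is a full corner of a crossed product, and Humeniuk extended this to lattice-ordered abelian groups. We find the exact range of this theorem for unital systems. For a submonoid $P$ of a group $G$, it holds for the Fock algebras of all unital actions on operator algebras if and only if $P\subseteq G$ satisfies a weak Toeplitz condition. We also give a criterion for each individual system, and a finitely presented monoid for which the theorem fails for every unital system and every ambient group.

We then remove Nica covariance. For every unital C*-dynamical system over a spanning cone we compute the C*-envelope of the isometric semicrossed product as a full corner, and decide when this semicrossed product is the Fock algebra. In particular, for an injective unital action of $\bZ^2_+$, all contractive covariant pairs have unitary covariant dilations exactly when the ranges of the two generators generate their amalgamated free product. This answers a question of Davidson, Fuller and Kakariadis. The condition fails for the maps $z^2$ and $z^3$ of the circle.
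\end{abstract}

\maketitle

\section{Introduction}

A semicrossed product encodes an action $\al$ of a monoid $P$ on an operator algebra $A$ through the relation
\[
a\,\Bt_s=\Bt_s\,\al_s(a)\quad\text{for } a\in A \text{ and } s\in P .
\]
Suppose that $P$ lies in a group $G$. Davidson, Fuller and Kakariadis \cite{DFK} ask whether the C*-envelope of such an algebra is a full corner of a crossed product by $G$. A positive answer replaces an irreversible system by a reversible one without changing the Morita class of the envelope. The corner should respect the generators, so that $\Bt_s$ becomes the restriction of the unitary $U_s$. Without this requirement the answer for a Fock algebra is a formal consequence of duality for coactions \cite{BBD}.

Their main result \cite[Theorem 4.3.7]{DFK} provides such a corner under three hypotheses: $A$ is a C*-algebra, $P=\bZ^n_+$, and the covariant pairs are Nica-covariant. In this paper we determine what happens when these hypotheses are dropped.

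\subsection*{Semicrossed products and their envelopes}
Humeniuk \cite{Hum} extended the theorem to Nica-covariant semicrossed products of C*-algebras by all lattice-ordered abelian groups. This is the strongest form known to us. These semicrossed products are Fock algebras \cite[Theorem 4.2.9]{DFK}, and the Fock algebra makes sense for every $P$.

The Fock algebra of a non-degenerate C*-dynamical system is the tensor algebra of a product system. After the work in \cite{DK,DKKLL}, Sehnem \cite{Seh22} identified the envelope of every such tensor algebra with the reduced form of her covariance algebra \cite{Seh19}. Brix, Bruce and Dor-On \cite{BBD} then showed that normal coactions extend to C*-envelopes. These theorems do not say when the generators are restrictions of unitaries in a corner picture. For nonselfadjoint $A$, crossed product descriptions are known for automorphic actions \cite{DFK}, and for a single endomorphism that extends injectively to $\cenv(A)$ \cite{KK}.

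Less is known without Nica covariance. In \cite{DFK} the envelope of the isometric semicrossed product is computed for automorphic systems. The authors leave open whether the isometric pairs of an injective C*-dynamical system over $\bZ^2_+$ dilate to unitary pairs \cite[Introduction and Remark 3.4.3]{DFK}. Dor-On and Katsoulis \cite{DK} treat a related problem of Skalski and Zacharias for product systems. Our answer will be a necessary and sufficient condition on the endomorphisms.

\subsection*{Main results}
For any action of $P\subseteq G$ on an approximately unital operator algebra we construct an explicit C*-dynamical system $(B,\be,G)$, and locate the envelope of the Fock algebra inside a full corner of $B\rtimes_{\be,r}G$ (Theorem \ref{T:fock}). We then prove the following.
\begin{enumerate}
\item For a unital system, either the envelope is this corner, or it has no corner realization at all. A condition on kernels decides which case occurs (Theorem \ref{T:corner}).
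\item The first case occurs for all unital systems if and only if $P\subseteq G$ is weakly Toeplitz (Corollary \ref{C:range}). This includes all spanning cones, Ore semigroups and quasi-lattice orders. For quasi-lattice orders no unit is needed (Proposition \ref{P:fg}).
\item There is a finitely presented monoid for which the second case always occurs (Theorem \ref{T:bad}). Its universal group embedding is not Toeplitz. Li asks for such an example at the end of \cite{Li}.
\end{enumerate}
For unital systems over a spanning cone we obtain the following without Nica covariance.
\begin{enumerate}\setcounter{enumi}{3}
\item The envelope of the isometric semicrossed product is a full corner of a crossed product. We compute its coefficient algebra for every C*-dynamical system (Theorem \ref{T:iso}).
\item For C*-dynamical systems, two algebraic conditions characterize when the isometric semicrossed product is the Fock algebra (Theorem \ref{T:equal}). For $\bZ^n_+$ they involve only the generators, and they settle the dilation question above (Corollaries \ref{C:Zn} and \ref{C:Ando}).
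\end{enumerate}

Several ingredients come from earlier work. The algebra $D$ of Section \ref{S:fock} is the product dilation of Zahmatkesh and Humeniuk (see \cite{Hum}); for general monoids it appears in work of Sundar \cite{Sun,HS}. The ideals $K_F(r)$ and their seminorms are Sehnem's \cite{Seh19}, and for non-degenerate C*-dynamical systems Theorem \ref{T:fock} is a concrete form of her theorem \cite{Seh22}. The existence of a corner in (iv) is an application of Laca's dilation \cite{Lac}, and the work lies in computing it. For that we follow the strategy of maximal dilations \cite{DM}, using one-step extensions like those of \cite{MS}.

\section{Preliminaries}

Throughout, $P$ is a submonoid of a discrete group $G$. A \emph{dynamical system} $(A,\al,P)$ consists of a non-zero operator algebra $A$ with a contractive approximate identity, and completely contractive endomorphisms $\al_s$ with $\al_e=\id$ and $\al_{st}=\al_t\al_s$. It is \emph{unital} if $A$ and all $\al_s$ are unital. A \emph{covariant pair} $(\pi,V)$ consists of a completely contractive representation of $A$ and a contractive representation of $P$ with $\pi(a)V_s=V_s\pi\al_s(a)$.

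Let $L_s\delta_r=\delta_{sr}$ on $\ell^2(P)$. A representation $\pi$ of $A$ on $H$ has a \emph{Fock pair} on $H\otimes\ell^2(P)$, given by $\bigoplus_r\pi\al_r$ and $I\otimes L$. The \emph{Fock algebra} $\A(A,\al,P)$ is the completion of the polynomials $f=\sum_s\Bt_sa^{(s)}$ with respect to all Fock pairs. The operator representing $f$ has entry $\pi\al_r(a^{(s)})$ in position $(sr,r)$. Its norm is the supremum of the norms of its finite submatrices. Hence any one completely isometric $\pi$ gives a completely isometric representation of $\A(A,\al,P)$.

\begin{definition}
A \emph{corner realization} for a unital system consists of a C*-algebra $\fC$, a projection $p\in M(\fC)$, a unitary representation $U$ of $G$ in $M(\fC)$, and a $*$-isomorphism of $\cenv(\A(A,\al,P))$ onto $p\fC p$ that sends each $\Bt_s$ to $U_sp$.
\end{definition}

The endomorphisms need not extend to $\cenv(A)$, so we use a larger cover.

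\begin{lemma}\label{L:cover}
There is a C*-cover $C$ of $A$ to which $\al$ extends by $*$-endomorphisms, and which has no non-zero $\al$-invariant boundary ideal.
\end{lemma}
\begin{proof}
Embed $A$ in $\ell^\infty(P,\cenv(A))$ by $a\mapsto(\al_s(a))_s$, and let $C$ be the C*-algebra it generates. The formula $(\al_tc)(s)=c(ts)$ extends the action. The \v Silov ideal is the kernel of evaluation at $e$. So if $c$ lies in an invariant boundary ideal, then $c(t)=(\al_tc)(e)=0$ for all $t$.
\end{proof}

If $A$ is a C*-algebra then $C=A$. Besides the theorems of Arveson and Stinespring, we use the following facts.
\begin{enumerate}
\item[(F1)] A contractive approximate identity of $A$ is an approximate identity of each C*-cover \cite[Section 2.1]{BLM}.
\item[(F2)] Every representation of a C*-subalgebra is a subrepresentation of the restriction of a representation of the whole algebra \cite[Proposition 2.10.2]{Dix}.
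\item[(F3)] A normal coaction of a discrete group on a unital operator algebra extends to a normal coaction on its C*-envelope \cite[Theorem A]{BBD}.
\end{enumerate}

\section{The Fock algebra}\label{S:fock}

\subsection*{The dilation}
Let $G$ act on $\ell^\infty(G,C)$ by $(\be_gx)(r)=x(g^{-1}r)$. Write $p_g$ for the characteristic function of $gP$, and $p=p_e$. For $c\in C$ define $c_g\in\ell^\infty(G,C)$ by $c_g(gs)=\al_s(c)$ for $s\in P$, and $c_g=0$ off $gP$. Then $\be_h(c_g)=c_{hg}$ and
\begin{equation}\label{E:cov}
c_g\,p_{gs}=\al_s(c)_{gs}\quad\text{for } s\in P .
\end{equation}
For a finite set $F\subseteq G$, let $D_F$ be the C*-algebra generated by the products $c_gp_{h_1}\cdots p_{h_m}$ with $m\ge0$ and $g,h_i\in F$. Let $D$ be the closed union of the $D_F$. It is $\be$-invariant, and each $p_g$ is a central multiplier of $D$.

For $r\in G$ put $F(r)=\{g\in F: r\in gP\}$, so that $F(r)\subseteq F(rt)$ for $t\in P$. Define
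\[
K_F(r)=\bigcap\{\ker\al_t: t\in P,\ F(rt)\ne F(r)\}.
\]
Kernels are always taken in $C$, and an empty intersection is $C$. Checking on generators shows that, for $x\in D_F$,
\begin{equation}\label{E:type}
x(rt)=\al_t(x(r))\quad\text{whenever } t\in P \text{ and } F(rt)=F(r).
\end{equation}
Evaluating at each point $rt$, we deduce that
\begin{equation}\label{E:local}
x\,k_r=(x(r)k)_r\quad\text{for } x\in D_F \text{ and } k\in K_F(r).
\end{equation}
Define a C*-seminorm on $D$ by
\[
\|x\|_F=\sup\{\|x(r)k\|: r\in G,\ k\in K_F(r),\ \|k\|\le1\}.
\]
These seminorms decrease as $F$ grows, and $\|\be_gx\|_{gF}=\|x\|_F$. So their limit is an invariant C*-seminorm. Let $B$ be the quotient of $D$ by its kernel. We use the same symbols for elements and multipliers of $D$ and for their images.

\begin{lemma}\label{L:norm}
An element $x\in D_F$ has norm $\|x\|_F$ in $B$. In particular $c\mapsto c_e$ embeds $C$ in $B$.
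\end{lemma}
\begin{proof}
Let $F'\supseteq F$. It suffices to show that $\|\cdot\|_F$ and $\|\cdot\|_{F'}$ have the same kernel in $D_F$. Suppose that $y=x(r)k\ne0$ with $k\in K_F(r)$. Among the $t\in P$ with $\al_t(y)\ne0$, choose one for which $F'(rt)$ has maximal size. Then $\al_t(y)\in K_{F'}(rt)$. Since $\al_t(k)\neq0$ we have $F(rt)=F(r)$, and \eqref{E:type} gives
\[
\al_t(k)^*x(rt)^*\al_t(y)=\al_t(y^*y)\ne0 .
\]
Thus $\|x\|_{F'}=\|x^*\|_{F'}\ne0$. For the last statement take $F=\{e\}$ and note that $K_F(e)=C$.
\end{proof}

\subsection*{The C*-envelope}
Identify $c$ with $c_e$. Let $U_g$ be the canonical unitary multipliers of the reduced crossed product $B\rtimes_{\be,r}G$, so that $U_gbU_g^*=\be_g(b)$. Let $\Phi$ be the faithful conditional expectation onto $B$. By \eqref{E:cov}, the elements $V_s=U_sp$ are isometric multipliers of the corner $p(B\rtimes_{\be,r}G)p$, and $cV_s=V_s\al_s(c)$. This corner is full, because the translates of $pB$ generate $B$. Put
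\[
\fA=\ca(V_sa: s\in P,\ a\in A)\subseteq p(B\rtimes_{\be,r}G)p .
\]
By (F1), $\fA$ contains $V_sC$. Factoring elements of $C$ then shows that $V_s\fA\subseteq\fA$.

\begin{theorem}\label{T:fock}
For every dynamical system $(A,\al,P)$, the map $\Bt_sa\mapsto V_sa$ extends to a $*$-isomorphism $\cenv(\A(A,\al,P))\simeq\fA$.
\end{theorem}
\begin{proof}
Represent $C$ faithfully on $H$. The point evaluations separate $D$, and they are translates of one another. So $D\rtimes_{\be,r}G$ acts faithfully on $H\otimes\ell^2(G)$, with $D$ acting diagonally. On the range of $p$ we see a Fock pair. Thus
\begin{equation}\label{E:D}
\Bt_sa\mapsto U_sa_e \text{ embeds } \A(A,\al,P) \text{ completely isometrically in } D\rtimes_{\be,r}G,
\end{equation}
and the map into $\fA$ is completely contractive. Conversely, let $\sigma$ be a faithful non-degenerate representation of $B$ on $H'$. By \eqref{E:cov}, $\be_r^{-1}(c)p=\al_r(c)$ for $r\in P$. So the regular representation induced by $\sigma$ restricts on $\sigma(p)H'\otimes\ell^2(P)$ to the Fock pair of a faithful representation of $C$. Hence $\fA$ is a C*-cover.

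Let $q$ be the quotient map of $\fA$ onto the envelope, and let $J=\ker q$. The boundary ideal $J\cap C$ is $\al$-invariant, since $(V_sd)^*cV_sd'=d^*\al_s(c)d'$ for $c,d,d'\in C$. By Lemma \ref{L:cover}, $J\cap C=0$.

Next we show that $J\cap B=0$. Let $B_F$ be the image of $D_F$. A word of degree $g$ in the generators of $\fA$ and their adjoints lies in $B_FU_g$ for some $F$. Therefore $\Phi(\fA)=\fA\cap B$, and this algebra is the closed increasing union of the algebras $\fA\cap B_F$. It is thus enough to consider $x=px\in D_F$, with $e\in F$, whose image lies in $J$. For $r\in P$, $k\in K_F(r)$ and $d\in C$, equation \eqref{E:local} gives
\[
d^*x(r)k=(V_rd)^*\,x\,V_rk\in J\cap C=0 .
\]
As $x$ vanishes off $P$, we get $\|x\|_F=0$. So $x=0$ in $B$.

Finally, the dual coaction on $B\rtimes_{\be,r}G$ is normal, and it gives a normal coaction on $\A(A,\al,P)+\bC p$. By (F3) there is a $*$-homomorphism $\delta\colon q(\fA)\to q(\fA)\otimes\ca(G)$ with $\delta q(V_sa)=q(V_sa)\otimes u_s$. If $\tau$ is the canonical trace, then $(\id\otimes\tau)\delta q=q\Phi$ on words, and hence on $\fA$. So $x\in J$ implies $\Phi(x^*x)\in J\cap B=0$, and $x=0$.
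\end{proof}

\subsection*{Full corners}
The following case needs no unit. It includes quasi-lattice orders, where $P\cap gP$ is empty or of the form $rP$. In particular it contains the corner theorems of \cite{DFK} and \cite{Hum}.

\begin{proposition}\label{P:fg}
Suppose that each $P\cap gP$ is a finite, possibly empty, union of sets $rP$. Then $\fA=p(B\rtimes_{\be,r}G)p$ for every dynamical system over $P$.
\end{proposition}
\begin{proof}
The algebra $pB$ is generated by elements $c_h1_Y$, where $Y\subseteq P\cap hP$ is a finite intersection of translates of $P$. By hypothesis and induction, $Y=\bigcup_{i=1}^m r_iP$. Now $c_hp_{r_i}=V_{r_i}\al_{h^{-1}r_i}(c)V_{r_i}^*\in\fA$. Factoring $c$, we see that the product of $c_h$ with one or more of the $p_{r_i}$ lies in $\fA$. Inclusion--exclusion gives $c_h1_Y\in\fA$. So $pB\subseteq\fA$.

The corner is densely spanned by elements $b1_{P\cap gP}U_g$ with $b\in B$. Each is a finite sum of terms $b'p_rU_g$ with $b'\in B$ and $r\in P\cap gP$. Such a term equals $V_r\,p\be_r^{-1}(b')\,V_{g^{-1}r}^*$, which lies in $\fA$.
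\end{proof}

For unital systems there is a complete answer. A \emph{zigzag} of degree $g$ is a product $L_{s_1}^*L_{t_1}\cdots L_{s_m}^*L_{t_m}$ with $g=s_1^{-1}t_1\cdots s_m^{-1}t_m$. The corresponding product of the $V_s$ and $V_s^*$ has the form $1_YU_g$, where $Y\subseteq P\cap gP$ is a finite intersection of translates of $P$. The zigzag sends $\delta_{g^{-1}r}$ to $\delta_r$ for $r\in Y$, and annihilates the other basis vectors. We call $Y$ its \emph{range}.

\begin{theorem}\label{T:corner}
For a unital system $(A,\al,P)$ the following are equivalent:
\begin{enumerate}
\item $\fA=p(B\rtimes_{\be,r}G)p$;
\item there is a corner realization;
\item for every $g\in G$ there is a finite, possibly empty, union $X$ of ranges of zigzags of degree $g$ such that
\[
\bigcap\{\ker\al_t: t\in P,\ rt\in X\}=0\quad\text{for all } r\in P\cap gP .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{T:fock} shows that (i) implies (ii).

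Assume (ii), and write $\fA=p'\fC p'$ with $V_s=U'_sp'$. Fix $g$. The element $w=p'U'_gp'\in\fA$ satisfies $V_r^*wV_{g^{-1}r}=1$ for all $r\in P\cap gP$. Choose a linear combination $w'$ of words in $C$, the $V_s$ and the $V_s^*$ with $\|w-w'\|<1$. Deleting the coefficients from its words of degree $g$ leaves finitely many zigzags. Let $X$ be the union of their ranges. The part of $w'$ of degree $g$ is $xU_g$, for some $x\in D$ supported in $X$. Applying $\Phi$ to $V_r^*(w-w')V_{g^{-1}r}$ gives
\[
\|p-p\be_r^{-1}(x)\|_B<1 .
\]
Let $k$ lie in the intersection in (iii). Then $x(rt)\al_t(k)=0$ for all $t\in P$, that is, $\be_r^{-1}(x)k=0$. Hence $k=(p-p\be_r^{-1}(x))k$, which forces $k=0$.

Assume (iii). Fix $g$, and choose a finite set $F$ such that each of the ranges making up $X$ is an intersection of sets $hP$ with $h\in F$. If $r\in(P\cap gP)\setminus X$ and $rt\in X$, then $F(rt)\ne F(r)$. Thus $K_F(r)=0$ for all such $r$, and $1_{P\cap gP}=1_X$ in $B$. If $Y$ is the range of a zigzag of degree $g$, then $1_YU_g$ and $1_Y$ lie in $\fA$. By inclusion--exclusion, $pU_gp=1_XU_g\in\fA$. Now $pB$ is generated by the elements $pc_g=(pU_gp)c(pU_gp)^*$, and the corner is densely spanned by the sets $pB\cdot pU_gp$. This proves (i).
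\end{proof}

Call $P\subseteq G$ \emph{weakly Toeplitz} if each $P\cap gP$ is a finite union of ranges of zigzags of degree $g$; compare \cite{CEL}. The Toeplitz condition of \cite{Li} asks that one zigzag suffice whenever $P\cap gP\ne\emptyset$. It holds if $G=P^{-1}P$, since $L_s^*L_t$ has range $P\cap s^{-1}tP$. It holds for quasi-lattice orders, since $L_rL_{g^{-1}r}^*$ has range $rP$.

\begin{corollary}\label{C:range}
The following are equivalent:
\begin{enumerate}
\item $P\subseteq G$ is weakly Toeplitz;
\item $\cenv(\A(A,\al,P))\simeq p(B\rtimes_{\be,r}G)p$ canonically, for every unital system;
\item every unital action of $P$ on $\bC^2$ has a corner realization.
\end{enumerate}
\end{corollary}
\begin{proof}
If (i) holds, take $X=P\cap gP$ and $t=e$ in Theorem \ref{T:corner}(iii). This gives (ii), and (ii) implies (iii).

Assume (iii). The non-invertible elements of $P$ form a two-sided ideal. So we obtain an action by setting $\al_s(\lambda,\mu)=(\lambda,\lambda)$ for non-invertible $s$, and $\al_s=\id$ otherwise. Let $X$ be as in Theorem \ref{T:corner}(iii), and suppose that $r\in(P\cap gP)\setminus X$. Since $XP\subseteq X$, each $t$ with $rt\in X$ is non-invertible. Then $(0,1)$ lies in the intersection of the kernels, a contradiction. So $X=P\cap gP$.
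\end{proof}

\subsection*{A monoid without corner realizations}
One might hope to remove the obstruction by a better choice of $G$, such as the universal group of $P$. This is not possible in general.

\begin{theorem}\label{T:bad}
The monoid
\[
P=\langle a,b,t,x,y\mid ax=tay,\ bx=tby\rangle
\]
embeds in $\bZ^2*\mathbb F_2$. No embedding of $P$ in a group is weakly Toeplitz. For every such embedding, no unital system over $P$ has a corner realization.
\end{theorem}
\begin{proof}
Call a word \emph{normal} if it contains neither $ax$ nor $bx$. Applying a relation from left to right removes an $x$, so every element of $P$ is represented by a normal word.

In the group $(\langle t\rangle\times\langle g\rangle)*\langle b\rangle*\langle y\rangle\simeq\bZ^2*\mathbb F_2$, the elements $a=gb$ and $x=b^{-1}tby$ satisfy the relations. Make these substitutions in a normal word. Every $g$ is followed by $b$. Every $b^{-1}$ is followed by $t$, and is either initial or preceded by $t$ or $y$. So the maximal blocks from a single free factor have the forms $t^k$, $t^kg$, $b^k$, $b^{-1}$ and $y^k$. They are non-trivial and are determined by their values. Hence the group element determines the substituted word. That word determines the normal word, since the five substituted generators begin with different letters. Thus $P$ embeds, and normal words are unique.

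Left multiplication by a generator replaces a prefix of length at most one of a normal word by a prefix of length at most three. Consequently each zigzag has a bound $N$ with the following property: if it sends $\delta_w$ to $\delta_{w'}$, then the normal words $w$ and $w'$ agree after deleting prefixes of length at most $N$.

Let $G$ be any group containing $P$. Since $a^{-1}ta=xy^{-1}=b^{-1}tb$, the element $g=ab^{-1}$ commutes with $t$. Put $r_n=t^nay=g\,t^nby\in P\cap gP$. For each normal word $w$, the words $r_nw=t^nayw$ and $g^{-1}r_nw=t^nbyw$ are normal, and their longest common suffix is $yw$. So if $X$ is a finite union of ranges of zigzags of degree $g$, then $r_nP\cap X=\emptyset$ for large $n$. In particular $X\neq P\cap gP$. For $r=r_n$ the intersection in Theorem \ref{T:corner}(iii) is all of $C$, so that condition fails.
\end{proof}

\section{The isometric semicrossed product}

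From now on $G$ is abelian and written additively, $G=P-P$, and $(A,\al,P)$ is unital. The \emph{isometric semicrossed product} $A\times^\iso_\al P$ is universal for the covariant pairs in which every $V_s$ is an isometry. As $\pi(1)$ commutes with $V$, we may take $\pi$ to be unital.

\begin{proposition}\label{P:laca}
There is a C*-dynamical system $(B^\iso,\be,G)$ and an embedding $a\mapsto a_0$ of $A$ in $B^\iso$ with the following properties. The elements $a_x=\be_x(a_0)$ generate $B^\iso$. With $p=1_0$, the map $\Bt_sa\mapsto U_sa_0$ identifies $\cenv(A\times_\al^\iso P)$ with the full corner $p(B^\iso\rtimes_\be G)p$.
\end{proposition}
\begin{proof}
Represent the envelope $\E$ faithfully and unitally on $H$. The images $V_s$ of the $\Bt_s$ are isometries, because they are isometries in the defining C*-cover. The gauge action $\gamma$ of $\widehat G$ extends to $\E$. Let $\E_0$ be its fixed point algebra. Extend $V$ to a unitary representation $U$ of $G$ on a larger space \cite{Lac}. Let $p$ be the projection onto $H$, and let $\E$ act as zero on $H^\perp$.

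Since $U_sXU_s^*=V_sXV_s^*$ for $X\in\E$, the algebras $U_s^*\E U_s$ form an increasing net, on which the conjugates of $\gamma$ are compatible. Let $\fC$ be their closed union, and let $B^\iso$ be the closed union of the $U_s^*\E_0U_s$. Then $\be_g=\operatorname{ad}U_g$ preserves $B^\iso$. A word of degree $g$ in the generators of $\E$ is a product of elements $a_x$ and $a_x^*$, followed by $U_g$. So the $a_x$ generate $B^\iso$. Also $XU_g=U_s^*(V_sXV_{s-g}^*)U_s$ for $X\in\E$ and $s,s-g\in P$. It follows that $\fC$ is the closed span of the spaces $B^\iso U_g$, and that $\gamma$ acts on them as the dual action. Gauge-invariant uniqueness gives $\fC\simeq B^\iso\rtimes_\be G$. Finally $pU_s^*XU_sp=V_s^*XV_s$, so $p\fC p=\E$. The corner is full because the translates of $A$ generate $B^\iso$.
\end{proof}

This proof builds $B^\iso$ out of the envelope, so it does not yet compute anything. For the rest of the paper $A$ is a C*-algebra, and we describe $B^\iso$ in terms of $\al$.

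Write $x\le y$ if $y-x\in P$, and put $p_x=1_x$. Covariance gives
\begin{equation}\label{E:flag}
a_xp_y=p_ya_x=\al_{y-x}(a)_y\quad\text{for } x\le y .
\end{equation}
Let $f=\sum_s\Bt_sa^{(s)}$ be a polynomial, possibly with matrix coefficients, and put $a^{(g)}=0$ for $g\notin P$. The regular representation shows that
\begin{equation}\label{E:matrix}
\Big\|\sum_sU_s(a^{(s)})_0\Big\|=\sup_E\|f_E\|,\qquad f_E=\big[(a^{(y-x)})_y\big]_{x,y\in E},
\end{equation}
where $E$ runs over the finite subsets of $G$. The same formula holds for each equivariant quotient of $B^\iso$.

\subsection*{Flags}
A \emph{lower set} is a non-empty set $S\subseteq G$ with $S-P\subseteq S$. An example is $\dn x=x-P$. Any two elements of $G$ have a common lower bound, so any two lower sets meet. Let $A_S$ be the universal unital C*-algebra generated by unital $*$-homomorphisms $\theta_x\colon A\to A_S$, for $x\in S$, subject to
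\[
\theta_x=\theta_y\al_{y-x}\quad\text{for } x\le y \text{ in } S .
\]
Note that $\theta_x\colon A\to A_{\dn x}$ is an isomorphism. For $S\subseteq T$ let $\mu_{S,T}\colon A_S\to A_T$ be the canonical map, and let $K_{S,T}$ be its kernel.

A \emph{grid} is a finite non-empty family $\Q$ of lower sets that is closed under intersection. We write $O$ for its least member. A \emph{flag} over $\Q$ is a family of unital $*$-representations $\pi_S$ of $A_S$ on Hilbert spaces $H_S$, possibly zero, such that
\[
H_T\subseteq H_S\quad\text{and}\quad\pi_S(\cdot)|_{H_T}=\pi_T\mu_{S,T}\quad\text{for } S\subseteq T \text{ in } \Q.
\]
We extend $\pi_S$ by zero on $H_O\ominus H_S$. When $\dn x\in\Q$, we \emph{evaluate} the symbol $a_x$ in the flag as $\pi_{\dn x}\theta_x(a)$. A flag $(H'_S,\pi'_S)$ \emph{extends} $(H_S,\pi_S)$ if $H_S\subseteq H'_S$ and $\pi'_S$ restricts to $\pi_S$ on $H_S$, for all $S$.

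Suppose that $\dn y\in\Q$ for all $y\in E$. The value of $f_E$ is supported on $\bigoplus_{y\in E}H_{\dn y}$, and an extension acts on this space in the same way. So \emph{the norm of $f_E$ does not decrease under extension}.

For $S\in\Q\setminus\{O\}$ put $S^-=\bigcup\{T\in\Q:T\subsetneq S\}$. Let $N_S$ be the largest closed subspace of $\bigcap_{T\subsetneq S}H_T$ that is invariant under every $\pi_T$ with $T\subsetneq S$. For $x\in T\subsetneq S$, the restriction of $\pi_T\theta_x$ to $N_S$ does not depend on $T$, since $\Q$ is closed under intersection. These restrictions define a representation of $A_{S^-}$ on $N_S$. Put
\[
\widehat H_S=\{\xi\in N_S: K_{S^-,S}\,\xi=0\}\supseteq H_S .
\]
The flag is \emph{saturated} if $H_S=\widehat H_S$ for every $S\ne O$.

For a finite non-empty set $F\subseteq G$, let $\Q_F$ be the grid generated by the $\dn x$ with $x\in F$. Let $b$ be a non-commutative polynomial without constant term in the symbols $a_x$, $x\in F$. Define $\nu_F(b)$ to be the supremum of the norms of its values in saturated flags over $\Q_F$.

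\begin{theorem}\label{T:iso}
Let $(A,\al,P)$ be a unital C*-dynamical system over a spanning cone. Then $\cenv(A\times^\iso_\al P)$ is the full corner $p(B^\iso\rtimes_\be G)p$, where $B^\iso$ is the Hausdorff completion of the polynomials in the $a_x$ for the seminorm
\[
\|b\|=\sup_F\nu_F(b).
\]
Here $F$ runs over the finite subsets of $G$ that contain the indices occurring in $b$.
\end{theorem}

We prepare the proof with three lemmas.

\begin{lemma}\label{L:exist}
Every flag extends to a saturated flag.
\end{lemma}
\begin{proof}
Fix $S\ne O$. The space $M=\widehat H_S\ominus H_S$ carries a representation of $A_{S^-}$ that annihilates $K_{S^-,S}$. By (F2) there is a unital representation $\tau$ of $A_S$ on a space $M\oplus M'$ such that $\tau\mu_{S^-,S}$ restricts to the given representation on $M$. Replace $\pi_S$ by $\pi_S\oplus\tau$ on $H_S\oplus M\oplus M'$. For $T\subsetneq S$, replace $\pi_T$ by $\pi_T\oplus\tau\mu_{T,S}(\cdot)|_{M'}$ on $H_T\oplus M'$. Leave the other spaces unchanged. The result is an extension whose space at $S$ contains the old $\widehat H_S$.

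Let $\kappa$ be an uncountable regular cardinal larger than the cardinality of each $A_{S^-}$. Construct a chain of extensions indexed by the ordinals $\lambda\le\kappa$. At successor stages apply the step above, cycling through the sets $S\ne O$. At limit stages take closed unions. Each space at stage $\kappa$ is then the union of the earlier ones.

Let $\xi\in\widehat H_S$ at stage $\kappa$. By regularity, there is $\lambda<\kappa$ such that the closure of $A_{S^-}\xi$ lies in all the $H_T$, $T\subsetneq S$, at stage $\lambda$. This subspace is invariant under the $\pi_T$. So $\xi\in\widehat H_S$ at every stage from $\lambda$ on, and the next step at $S$ puts $\xi$ in $H_S$.
\end{proof}

\begin{lemma}\label{L:rigid}
Suppose that $(H'_S,\pi'_S)$ extends a saturated flag $(H_S,\pi_S)$. Then $H_O$ reduces every $\pi'_S$, and the restriction of $\pi'_S$ to $H_O$ is $\pi_S$.
\end{lemma}
\begin{proof}
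Let $q$ be the projection onto $H_O$. The claim is clear for $S=O$. Let $S\ne O$, and assume the claim for all $T\subsetneq S$. For these $T$ we have $qH'_S\subseteq qH'_T=H_T$, and $q$ intertwines $\pi'_T$ with $\pi_T$. Hence $qH'_S\subseteq N_S$, and $q$ intertwines $\pi'_S\mu_{S^-,S}$ on $H'_S$ with the representation of $A_{S^-}$ on $N_S$. Therefore $qH'_S\subseteq\widehat H_S=H_S$. If $\eta\in H'_S\ominus H_S$, it follows that $\|q\eta\|^2=\langle q\eta,\eta\rangle=0$. So $H'_S\ominus H_S$ is orthogonal to $H_O$, which proves the claim for $S$.
\end{proof}

Let $B'$ be either $B^\iso$ or the algebra $D$ of Section \ref{S:fock}. Both satisfy \eqref{E:flag}. Given a representation $\rho$ of $B'$ and a lower set $S$, let $H^\rho_S$ be the largest closed subspace of $\bigcap_{x\in S}\operatorname{ran}\rho(p_x)$ that is invariant under all $\rho(a_x)$ with $x\in S$. The algebra $A_S$ acts on it by $\theta_x(a)\mapsto\rho(a_x)$. This defines the \emph{flag of $\rho$} over any grid. By \eqref{E:flag} we have $H^\rho_{\dn x}=\operatorname{ran}\rho(p_x)$, so the value of $a_x$ is $\rho(a_x)$.

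\begin{lemma}\label{L:embed}
Suppose that $\Bt_sa\mapsto U_sa_0$ embeds $A\times^\iso_\al P$ completely isometrically in $B'\rtimes_\be G$. Then every flag extends to the flag of a representation of $B'$.
\end{lemma}
\begin{proof}
For $x\in\bigcup\Q$ let $S(x)$ be the least member of $\Q$ containing $x$. Put $\mathcal H=\bigoplus_xH_{S(x)}$, with inclusions $j_x\colon H_{S(x)}\to\mathcal H$. Since $S(x-s)\subseteq S(x)$ for $s\in P$, the formulas
\[
\pi(a)j_x\xi=j_x\pi_{S(x)}\theta_x(a)\xi,\qquad V_sj_x\xi=j_{x-s}\xi
\]
make sense. They define an isometric covariant pair, because $\theta_{x-s}=\theta_x\al_s$.

Extend $U_sa_0\mapsto V_s\pi(a)$ to a unital completely positive map on $p(B'\rtimes_\be G)p$, and compose it with compression by $p$. Stinespring's theorem gives a covariant representation $(\rho,U)$ of $(B',\be,G)$ such that $\mathcal H\subseteq\operatorname{ran}\rho(p)$ and $U_s\rho(a_0)$ compresses to $V_s\pi(a)$. As $V_s$ is an isometry and $\pi$ is a $*$-representation, we have $U_s|_{\mathcal H}=V_s$ and $\rho(a_0)|_{\mathcal H}=\pi(a)$.

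It follows that $U_{x-s}j_{x-s}$ extends $U_xj_x$. Since any two elements have a common lower bound in $O$, the isometry $j=U_xj_x$ on $H_O$ does not depend on $x\in O$, and it extends every $U_xj_x$. For $x\in S\in\Q$ and $\xi\in H_S$ we get
\[
\rho(a_x)j\xi=U_x\rho(a_0)j_x\xi=j\,\pi_S\theta_x(a)\xi .
\]
So $jH_S\subseteq H^\rho_S$, and $j$ exhibits the flag of $\rho$ as an extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Let $\|\cdot\|$ denote the norm of the algebra $B^\iso$ of Proposition \ref{P:laca}. By Lemmas \ref{L:embed} and \ref{L:rigid}, the value of $b$ in a saturated flag is a direct summand of $\rho(b)$ for some representation $\rho$ of $B^\iso$. Hence $\nu_F(b)\le\|b\|$.

Thus $\nu=\limsup_F\nu_F$ extends to a $\be$-invariant C*-seminorm on $B^\iso$. It remains to show that its kernel $J$ is zero. Applied to matrices, the same formula defines a C*-seminorm on $M_k(B^\iso)$ with kernel $M_k(J)$. It therefore gives the norm of $M_k(B^\iso/J)$.

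Let $F\supseteq E$. Take the flag over $\Q_F$ of a faithful representation of $B^\iso$, and saturate it by Lemma \ref{L:exist}. The norm of $f_E$ does not decrease, so $\nu_F(f_E)\ge\|f_E\|$. By \eqref{E:matrix}, the quotient map onto $(B^\iso/J)\rtimes G$ is completely isometric on $A\times^\iso_\al P$. So it is injective on the envelope, and $pJp=0$. By invariance $Jp_x=0$ for all $x$. Since the elements $a_x=p_xa_x$ generate $B^\iso$, we conclude that $J=0$.
\end{proof}

\subsection*{Comparison with the Fock algebra}
We can now decide when this envelope is the one found in Section \ref{S:fock}.

\begin{theorem}\label{T:equal}
Let $(A,\al,P)$ be a unital C*-dynamical system over a spanning cone. The canonical map $A\times_\al^\iso P\to\A(A,\al,P)$ is completely isometric if and only if the following hold:
\begin{enumerate}
\item for all lower sets $S$ and $T$, the closed left ideal of $A_S$ generated by $\mu_{S\cap T,S}(K_{S\cap T,T})$ is $K_{S,S\cup T}$;
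\item if $S$ is a finite union of sets $\dn x$, then $\bigcap\{K_{S,\dn r}:S\subseteq\dn r\}=0$.
\end{enumerate}
\end{theorem}

For a lower set $R$, let $f_{E,R}$ be the matrix $[\theta_y(a^{(y-x)})]_{x,y\in E\cap R}$ over $A_R$. When $R=\dn r$, it is identified with $[\al_{r-y}(a^{(y-x)})]$. This is the submatrix of the Fock matrix of $f$ with rows $r-x$ and columns $r-y$. Hence
\begin{equation}\label{E:principal}
\|f_{E,\dn r}\|\le\|f\|_{\A(A,\al,P)} .
\end{equation}
In a grid, $R$ \emph{covers} $S$ if $S\subsetneq R$ and no member lies strictly between them.

\begin{lemma}\label{L:lattice}
Let $\Q$ be a grid that contains $\dn x$ for all $x\in E$, and is a distributive lattice under inclusion. Suppose that whenever $R$ covers two distinct members $S$ and $T$, we have $K_{R^-,R}=0$, and $\mu_{S\cap T,S}(K_{S\cap T,T})$ generates $K_{S,R}$ as a closed left ideal. Then the norm of $f_E$ over $B^\iso$ is at most $\max_{R\in\Q}\|f_{E,R}\|$.
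\end{lemma}
\begin{proof}
By Lemma \ref{L:exist}, it suffices to bound the value of $f_E$ in a saturated flag over $\Q$. For $S\subseteq R$ put $Z_{S,R}=\{\xi\in H_S:\pi_S(K_{S,R})\xi=0\}$.

We claim that $H_R=Z_{S,R}$ whenever $R$ covers $S$, and we argue by induction on $R$. If $R$ covers only $S$, then $R^-=S$ and $N_R=H_S$, so the claim is saturation at $R$. Suppose that $R$ also covers $T\ne S$. By distributivity $T$ covers $S\cap T$, so $H_T=Z_{S\cap T,T}$. The hypothesis on left ideals gives
\[
Z_{S,R}=H_S\cap Z_{S\cap T,T}=H_S\cap H_T .
\]
By symmetry $Z_{S,R}$ is the same for all $S$ covered by $R$. This common space is the intersection of the corresponding $H_S$, and it is invariant under each $\pi_S$. So it equals $N_R$. Since $K_{R^-,R}=0$, saturation gives $N_R=H_R$. This proves the claim.

Let $q_S$ be the projection onto $H_S$. We show next that
\begin{equation}\label{E:nica}
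q_Sq_T=q_{S\vee T}\quad\text{for } S,T\in\Q,
\end{equation}
by induction on the size of the interval $[S\cap T,S\vee T]$. This is clear if $S$ and $T$ are comparable, so assume they are not. If both cover $S\cap T$, then $S\vee T$ covers both, and $H_S\cap H_T=H_{S\vee T}$ by the previous paragraph. By the claim, $q_T$ lies in the von Neumann algebra generated by $\pi_{S\cap T}$. Since $q_S$ lies in its commutant, \eqref{E:nica} follows. Otherwise we may assume that $S\cap T\subsetneq S'\subsetneq S$ for some $S'\in\Q$. Then $S\cap(S'\vee T)=S'$. So the pairs $(S',T)$ and $(S,S'\vee T)$ span smaller intervals, and
\[
q_Sq_T=q_Sq_{S'}q_T=q_Sq_{S'\vee T}=q_{S\vee T}.
\]

Since $q_{S\vee T}$ commutes with $\pi_S$, equation \eqref{E:nica} shows that every $q_T$ commutes with every $\pi_S$. Let $d$ be a minimal projection in the algebra generated by the $q_S$. By \eqref{E:nica} there is a largest $R\in\Q$ with $d\le q_R$. For $y\in E$, the value of $a_y$ on the range of $d$ is $\pi_R\theta_y(a)$ if $y\in R$, and is zero otherwise. So the value of $f_E$ on this range is a representation of $f_{E,R}$, bordered by zeros. The projections $d$ sum to the identity, and the bound follows.
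\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equal}]
Assume (i) and (ii). Let $\Q$ be generated by the $\dn x$, $x\in E$, under union and intersection. If $R$ covers distinct $S$ and $T$, then $R=S\cup T=R^-$. So Lemma \ref{L:lattice} applies by (i). Fix $R\in\Q$ that meets $E$, and let $S=\bigcup_{y\in E\cap R}\dn y$. Then $f_{E,R}$ is the image of $f_{E,S}$. By (ii), the norm of $f_{E,S}$ is the supremum of the norms of its images over the $A_{\dn r}$ with $S\subseteq\dn r$. These images are submatrices of the $f_{E,\dn r}$. Now \eqref{E:principal} and \eqref{E:matrix} show that the isometric norm of $f$ is at most its Fock norm.

Conversely, suppose that the canonical map is completely isometric. By \eqref{E:D} and Lemma \ref{L:embed}, every flag extends to the flag of a representation $\rho$ of $D$. The $p_x$ are central in $D$, so
\begin{equation}\label{E:central}
H_S^\rho=\bigcap_{x\in S}\operatorname{ran}\rho(p_x)\quad\text{and}\quad H^\rho_S\cap H^\rho_T=H^\rho_{S\cup T}.
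\end{equation}

Let $S=\bigcup_{i=1}^m\dn x_i$. Define $\psi\colon A_S\to D$ by $\psi\theta_x(a)=a_xp_{x_1}\cdots p_{x_m}$. Then $\psi(b)(r)=\theta_r^{-1}\mu_{S,\dn r}(b)$ if $S\subseteq\dn r$, and $\psi(b)(r)=0$ otherwise. So $\ker\psi$ is the intersection in (ii). A faithful unital representation of $A_S$ is a flag over $\{S\}$, and is therefore a subrepresentation of some $\rho\psi$. This proves (ii).

In (i), the left ideal is always contained in $K_{S,S\cup T}$, with equality if $S$ and $T$ are comparable. Let $S$ and $T$ be incomparable. A closed left ideal is an intersection of left kernels of states. So it suffices to take a unital representation $\sigma$ of $A_S$ on a space $H_S$ and a vector $\xi$ annihilated by $\mu_{S\cap T,S}(K_{S\cap T,T})$, and to show that $\sigma(K_{S,S\cup T})\xi=0$.

Let $M$ be the closure of $\sigma\mu_{S\cap T,S}(A_{S\cap T})\xi$. It is annihilated by $K_{S\cap T,T}$. By (F2) there is a unital representation $\tau$ of $A_T$ on a space $H_T=M\oplus M'$ such that $\tau\mu_{S\cap T,T}$ agrees with $\sigma\mu_{S\cap T,S}$ on $M$. Setting $H_{S\cap T}=H_S\oplus M'$, we obtain a flag over $\{S\cap T,S,T\}$. Extend it to the flag of some $\rho$. Since $\xi\in H_S\cap H_T$, equation \eqref{E:central} puts $\xi$ in $H^\rho_{S\cup T}$. On that space $A_S$ acts through $A_{S\cup T}$, so $\sigma(K_{S,S\cup T})\xi=0$.
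\end{proof}

\section{Semicrossed products by $\bZ^n_+$}

Let $\mathbf i$ denote the $i$-th generator of $\bZ^n_+$, and write $\al_i$ for the corresponding endomorphism. Here the Fock algebra is the Nica-covariant semicrossed product $A\times^{\mathrm{nc}}_\al\bZ^n_+$. The next result says exactly when Nica covariance can be omitted from \cite[Theorem 4.3.7]{DFK} without changing the envelope and its generators.

\begin{corollary}\label{C:Zn}
Let $(A,\al,\bZ^n_+)$ be a unital C*-dynamical system. The canonical map $A\times^\iso_\al\bZ^n_+\to A\times^{\mathrm{nc}}_\al\bZ^n_+$ is completely isometric if and only if the following hold:
\begin{enumerate}
\item for $i\ne j$, the closed left ideal generated by $\al_j(\ker\al_i)$ is $\ker\al_i$;
\item for each $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$, the map $A_I\to A$ given by $\theta_i(a)\mapsto\al_i(a)$ is injective. Here $A_I$ is the universal C*-algebra generated by unital $*$-homomorphisms $\theta_i$ of $A$, $i\in I$, with $\theta_i\al_j=\theta_j\al_i$.
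\end{enumerate}
\end{corollary}
\begin{proof}
For $z\in\bZ^n$ put $S_I=\bigcup_{i\in I}\dn(z-\mathbf i)$. Since $\dn(z-\mathbf i)\cap\dn(z-\mathbf j)=\dn(z-\mathbf i-\mathbf j)$ for $i\neq j$, we have $A_{S_I}=A_I$, and the map in (ii) is $\mu_{S_I,\dn z}$. For $S=\dn(z-\mathbf i)$ and $T=\dn(z-\mathbf j)$, the map $\mu_{S\cap T,S}$ is $\al_j$, and both $K_{S\cap T,T}$ and $K_{S,\dn z}$ are $\ker\al_i$.

Suppose that the canonical map is completely isometric. The least upper bound of $S_I$ is $z$, so Theorem \ref{T:equal}(ii) gives (ii). It follows that $K_{S,S\cup T}=K_{S,\dn z}$, and Theorem \ref{T:equal}(i) gives (i).

Conversely, (i) and (ii) give the hypotheses of Lemma \ref{L:lattice} for the grids $\{\dn z: z\in\bZ^n\cap[-m,m]^n\}$. Now apply \eqref{E:principal} and \eqref{E:matrix}.
\end{proof}

For $n=2$, every contractive covariant pair co-extends to an isometric one \cite[Theorem 3.4.2]{DFK}. So Theorem \ref{T:iso} computes the envelope of the contractive semicrossed product $A\times_\al\bZ^2_+$ for every unital C*-dynamical system. For an injective system, let $(\widetilde A,\widetilde\al,\bZ^2)$ be the direct limit automorphic extension.

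\begin{corollary}\label{C:Ando}
For an injective unital C*-dynamical system $(A,\al,\bZ^2_+)$ the following are equivalent:
\begin{enumerate}
\item every contractive covariant pair dilates to a unitary covariant pair;
\item $\cenv(A\times_\al\bZ^2_+)\simeq\widetilde A\rtimes_{\widetilde\al}\bZ^2$ canonically;
\item the canonical map $\al_1(A)*_{\al_1\al_2(A)}\al_2(A)\to A$ on the full amalgamated free product is injective.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem 3.5.4]{DFK}, the Fock algebra is the universal algebra for unitary covariant pairs, and its envelope is $\widetilde A\rtimes_{\widetilde\al}\bZ^2$. So (ii) says that $A\times_\al\bZ_+^2$ is canonically the Fock algebra. By Arveson's dilation theorem, (i) says the same. In Corollary \ref{C:Zn} the first condition is automatic, and the second is (iii).
\end{proof}

\begin{example}
Let $A=\mathrm C(X)$, and let $\al_i$ be composition with $\varphi_i$, where $\varphi_1$ and $\varphi_2$ are commuting continuous surjections of the compact Hausdorff space $X$. Then the conditions of Corollary \ref{C:Ando} hold if and only if \emph{every point of $X$ has a single preimage under at least one of the two maps}.

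Indeed, the amalgamated subalgebra is central in the free product. So each irreducible representation factors through one of the quotients $\mathrm C(\varphi_2^{-1}(z))*_\bC\mathrm C(\varphi_1^{-1}(z))$ with $z\in X$. If both fibres have at least two points, this quotient is non-commutative and (iii) fails. If that never happens, the free product is commutative with spectrum $\{(x,y):\varphi_2(x)=\varphi_1(y)\}$. Then (iii) says that $w\mapsto(\varphi_1(w),\varphi_2(w))$ maps onto this set. Let $(x,y)$ lie over $z$, and suppose that $\varphi_2^{-1}(z)=\{x\}$. Any $w$ with $\varphi_2(w)=y$ satisfies $\varphi_2\varphi_1(w)=z$, and so $\varphi_1(w)=x$. The other case is symmetric.

In particular, the system given by $z\mapsto z^2$ and $z\mapsto z^3$ on the circle has an isometric covariant pair with no unitary covariant dilation.
\end{example}

\end{document}
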